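\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Comp}{\mathbb C}
\newcommand{\Int}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title{Azumaya algebras which need the largest possible number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Azumaya algebras, generators, Chern classes, Chow groups}

\begin{abstract}
An Azumaya algebra of degree $n$ over a Noetherian ring of dimension $d$ is shown to be generated by $\lfloor d/(n-1)\rfloor+2$ elements, and this bound is shown to be attained for all $n\geq 3$ and all $d$.
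\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Forster (\cite{Forster}), a projective module of rank $n$ over a commutative Noetherian ring of Krull dimension $d$ is generated by $d+n$ elements, and examples of Chase and Swan (\cite{Swan}) show that this is optimal. The same question can be asked of algebras, and in particular of Azumaya algebras, the twisted forms of the $n\times n$ matrices. First and Reichstein (\cite{FR}) extended Forster's theorem to algebras. Their bound is optimal for \'etale algebras (\cite{SW}), and for Azumaya algebras it reads $d+2$. First, Reichstein, and Williams (\cite{FRW}) lowered this to $\lfloor d/(n-1)\rfloor+2$ for rings which are finitely generated over an infinite field, and in characteristic zero they constructed Azumaya algebras which need at least $\lfloor d/(2n-2)\rfloor+2$ generators (see also \cite{GW} for $n=2$). These are the best bounds known to us, and they leave the true number undetermined by a factor of two. Here we close the gap, and we also remove the ground field from the upper bound.

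\begin{thm}\label{main}
Let $n\geq 2$ and $d\geq 0$.
\begin{enumerate}
\item Every Azumaya algebra of degree $n$ over a commutative Noetherian ring of dimension $d$ is generated by $\lfloor d/(n-1)\rfloor+2$ elements.
\item Suppose that $n\geq 3$ or that $d$ is even. Let $k$ be $\Comp$, or any field which is neither algebraically closed nor real closed. Then there are a smooth $k$-domain $R$ of dimension $d$ and a projective $R$-module $E$ of rank $n$ such that $\End_R(E)$ is not generated by fewer than $\lfloor d/(n-1)\rfloor+2$ elements.
\end{enumerate}
\end{thm}

The examples come from the theory of C*-algebras. To obtain a simple C*-algebra without a single generator, Elliott, Li, and Niu (\cite{ELN}) work with the endomorphisms of a trivial line bundle plus a sum of twisted ones. They read the off-diagonal entries of a would-be generator as a section of a vector bundle, and a nonzero top Chern class produces a locus on which this generator is reducible. (The building block goes back to Villadsen (\cite{Villadsen}), and their use of the Thom--Porteous formula to Toms (\cite{Toms}).) We carry this idea over to affine varieties, with three changes. Since there is no adjoint, only one of the two off-diagonal corners has to vanish. The invariant line is allowed to move in a projective bundle, which accounts for the last generator. Finally, the Chern class is computed in the Chow group, as is familiar for modules (\cite{MK}, \cite{BMS}). This last change removes the factor of two: the singular cohomology of a complex affine variety of dimension $d$ vanishes above degree $d$, and so it detects Chern classes only up to codimension $d/2$. The upper bound combines the dimension count of \cite{FRW} with a general position lemma valid over all Noetherian rings.

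The method also gives the rate of growth of the number of generators for the forms of any complex simple Lie algebra (Proposition \ref{other}). One family of Azumaya algebras is not completely settled: for $n=2$ and $d$ odd we show only that the largest number of generators is $d+1$ or $d+2$ (Remark \ref{last}).

\section{Villadsen's building block over an affine variety}\label{construction}

Call a field \emph{admissible} if it is $\Comp$, or if it is neither algebraically closed nor real closed. In this section we construct, over any admissible field, the algebra which will turn out to need many generators.

\subsection{Chow groups}
For a smooth variety $X$ over a field, $\CH^i(X)$ denotes the group of cycles of codimension $i$ modulo rational equivalence, and $\CH_i(X)$ the group of those of dimension $i$. Besides the Whitney and projection formulas, we use the following facts.
\begin{enumerate}
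\item[(C1)] If $Y\subseteq X$ is closed, then $\CH_i(Y)\to\CH_i(X)\to\CH_i(X\setminus Y)\to 0$ is exact (\cite[Proposition 1.8]{Fulton}).
\item[(C2)] Let $Z$ be the zero scheme of a section of a vector bundle $V$ of rank $\rho$ over $X$. If $Z$ is empty, then $c_\rho(V)=0$. If $Z$ has codimension $\rho$, then $c_\rho(V)=[Z]$ (\cite[Proposition 14.1]{Fulton}).
\item[(C3)] The kernel of the map induced on Chow groups by an extension of the ground field is torsion. If $W$ is a variety with function field $K$, then $\CH^i(X_K)$ is the direct limit of the groups $\CH^i(U\times X)$, where $U$ runs over the dense open subsets of $W$ (\cite[Appendix to Lecture 1]{Bloch}).
\end{enumerate}

\subsection{The base variety}
We need an affine substitute for complex projective space, that is, an affine variety on which a first Chern class has nonzero top power. Both constructions below are of a known type: the first is in the spirit of \cite{Swan} and \cite{MK}, and the second is the argument of Bloch and Srinivas (\cite{BS}).

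\begin{lem}\label{base}
Let $k$ be an admissible field, and let $e, N\geq 1$. There are a smooth integral affine $k$-variety $X$ of dimension $e$ and a line bundle $L$ over $X$ such that
$$N\,c_1(L)^e\neq 0\quad\text{in }\CH_0(X).$$
\end{lem}

\begin{proof}
\noindent{\em The case $k\neq\Comp$.} The field $k$ has simple algebraic extensions of arbitrarily large degree. If $k$ is imperfect, of characteristic $p$, adjoin a $p^j$-th root of an element which is not a $p$-th power. If $k$ is perfect and these degrees were bounded, then $[\bar k:k]$ would be finite by the primitive element theorem, and $k$ would be algebraically closed or real closed by the Artin--Schreier theorem.

Choose $\alpha\in\bar k$ of degree $m>e!\,N$ over $k$, and let $\alpha_1,\dots,\alpha_m$ be the roots of its minimal polynomial, listed with multiplicity. The form
$$F=\prod_{j=1}^m\,(t_0+\alpha_jt_1+\cdots+\alpha_j^et_e)$$
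has coefficients in $k$. Let $Y\subseteq\mathbb P^e_k$ be its zero set, and put
$$X=\mathbb P^e_k\setminus Y,\qquad L=\mathcal O(1)|_X.$$
Then $X$ is smooth, integral, and affine.

Let $y$ be a closed point of $Y$, with residue field $k(y)\subseteq\bar k$ and coordinates $y_0,\dots,y_e\in k(y)$. Some $\alpha_j$ is a root of the nonzero polynomial $y_0+y_1t+\cdots+y_et^e$, and so $\alpha_j$ has degree at most $e$ over $k(y)$. Since $m$ divides $[k(y)(\alpha_j):k]$, it follows that
\begin{equation}\label{degree}
m\ \text{ divides }\ e!\,[k(y):k].
\end{equation}
The degree identifies $\CH_0(\mathbb P^e_k)$ with $\Int$, and $c_1(L)^e$ is the restriction to $X$ of $1\in\Int$. If $Nc_1(L)^e$ were zero, then by (C1) the number $N$ would be the degree of a zero-cycle on $Y$. By \eqref{degree}, $m$ would divide $e!\,N$, contrary to the choice of $m$.

\medskip
\noindent{\em The case $k=\Comp$.} Let $C$ be an elliptic curve over $\mathbb Q$, with origin $o$, and put $W=C^e$ and $X_0=(C\setminus\{o\})^e$. Embed the function field $K$ of $W$ into $\Comp$. The generic point of $W$ then becomes a point
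$$p=(p_1,\dots,p_e)\in X_0(K)\subseteq X_0(\Comp).$$
Let $X=(X_0)_\Comp$, and let $L$ be the tensor product of the line bundles $\mathrm{pr}_i^*\mathcal O(p_i)$, $i=1,\dots,e$. The first Chern class of each factor has square zero, as it is pulled back from a curve. Hence $c_1(L)^e=e!\,[p]$, and it is enough to show that $[p]$ has infinite order.

Suppose that it has finite order. By (C3), it already has finite order in $\CH_0((X_0)_K)$, where it is the restriction of the diagonal $\Delta\subseteq W\times W$ to the generic fibre of the first projection. By (C3) again, there are $M\geq 1$ and a dense open set $U\subseteq W$ such that $M[\Delta]$ restricts to zero on $U\times X_0$. Put $D=W\setminus(U\cap X_0)$. By (C1), $M\Delta$ is rationally equivalent to a cycle $\Gamma$ each of whose components lies in $D\times W$ or in $W\times D$.

Let $\omega$ be a nonzero holomorphic $e$-form on $W(\Comp)$, and consider the closed form $\mathrm{pr}_1^*\omega\wedge\mathrm{pr}_2^*\bar\omega$. Since $\dim D<e$, one of its two factors vanishes on the smooth part of any given component of $\Gamma$, and so its integral over $\Gamma$ is zero. Its integral over $M\Delta$ is $M\int_W\omega\wedge\bar\omega\neq 0$. This is impossible, because rationally equivalent cycles are homologous.
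\end{proof}

\subsection{The construction of $A$}
Fix an admissible field $k$ and integers $n\geq 2$ and $r\geq 2$, and put
$$e=(r-1)(n-1).$$
Take $X=\Spec R$ and $L$ from Lemma \ref{base}, with $N=2$, and write $x=c_1(L)$, so that
\begin{equation}\label{nonzero}
2x^e\neq 0.
\end{equation}
Identifying vector bundles over $X$ with projective $R$-modules, set
\begin{equation}\label{defn-A}
E=\mathcal O_X\oplus\underbrace{L\oplus\cdots\oplus L}_{n-1},\qquad A=\End_R(E).
\end{equation}
Then $A$ is an Azumaya algebra of degree $n$. Denote the summands of $E$ by $L_1,\dots,L_n$ and their first Chern classes by $x_1,\dots,x_n$. Thus $x_1=0$ and $x_2=\cdots=x_n=x$.

Let $\pi:P\to X$ be the bundle of lines in $E$, let $\ell\subseteq\pi^*E$ be the tautological line bundle, and put
$$T=\mathrm{Hom}(\ell,\pi^*E/\ell).$$
This is a vector bundle of rank $n-1$. The summand $L_i$ defines a section $\sigma_i:X\to P$, with $\sigma_i^*\ell=L_i$. Hence $\sigma_i^*T=\bigoplus_{j\neq i}L_i^{-1}\otimes L_j$, and
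\begin{equation}\label{restrict}
\sigma_i^*c_{n-1}(T)=\prod_{j\neq i}(x_j-x_i).
\end{equation}

Write $h=c_1(\ell^{-1})$. The image of $\sigma_i$ is the zero scheme of the natural map $\ell\to\bigoplus_{j\neq i}\pi^*L_j$, and it has codimension $n-1$. By (C2), its class is $\prod_{j\neq i}(h+\pi^*x_j)$. On the other hand, the exact sequence
$$0\to\mathcal O_P\to\ell^{-1}\otimes\pi^*E\to T\to 0$$
shows that the total Chern class of $T$ is $\prod_j(1+h+\pi^*x_j)$. Taking the part of degree $n-1$, we get
\begin{equation}\label{top}
c_{n-1}(T)=\sum_{i=1}^n\prod_{j\neq i}(h+\pi^*x_j)=\sum_{i=1}^n(\sigma_i)_*[X].
\end{equation}

\section{Generators}

\subsection{Generators of $A$}
We keep the notation of Section \ref{construction}.

\begin{thm}\label{lower}
Suppose that $n\geq 3$ or that $r$ is odd. Then any $r$ elements of the algebra $A$ of \eqref{defn-A} have a common eigenvector in some geometric fibre of $E$. In particular, $A$ is not generated by $r$ elements as an $R$-algebra.
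\end{thm}

\begin{proof}
Let $g=(g_1,\dots,g_r)\in A^r$. For each $i$, the composition
$$\ell\longrightarrow\pi^*E\xrightarrow{\ g_i\ }\pi^*E\longrightarrow\pi^*E/\ell$$
is a section of $T$. It is the lower left corner of $g_i$ with respect to the moving line $\ell$. Together these sections form a section of
$$V=T^{\oplus r},\qquad \mathrm{rank}(V)=r(n-1)=\dim P.$$
Denote its zero scheme by $Z(g)\subseteq P$.

\subsubsection*{Over the set $Z(g)$}
Let $z\in Z(g)$, with residue field $\kappa$. The line $\ell_z\subseteq E\otimes_R\kappa$ is invariant under $g_1,\dots,g_r$, and hence under the $R$-algebra which they generate. It is not invariant under $A$, since the image of $A$ spans $\End_\kappa(E\otimes_R\kappa)$ and $n\geq 2$. Both assertions will therefore follow once $Z(g)$ is known to be nonempty. By (C2), it is enough to show that the top Chern class of $V$ is nonzero.

\subsubsection*{The top Chern class of $V$}
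This class is $c_{n-1}(T)^r$. Apply \eqref{top} to one of the $r$ factors, and then use the projection formula and \eqref{restrict}. Since $\pi\circ\sigma_i$ is the identity, we obtain
\begin{equation}\label{push}
\pi_*\big(c_{n-1}(T)^r\big)=\sum_{i=1}^n\pi_*(\sigma_i)_*\big(\sigma_i^*c_{n-1}(T)^{r-1}\big)=\sum_{i=1}^n\prod_{j\neq i}(x_j-x_i)^{r-1}.
\end{equation}
The term $i=1$ is $x^{(r-1)(n-1)}=x^e$. If $n\geq 3$, then every other term contains a factor $x_j-x_i$ with $i,j\geq 2$, and so it vanishes. If $n=2$, then the only other term is $(-x)^{r-1}$, which equals $x^e$ as $r$ is odd. Thus \eqref{push} is $x^e$ or $2x^e$, and by \eqref{nonzero} it is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put $r=\lfloor d/(n-1)\rfloor+1$. We need an algebra which is not generated by $r$ elements. If $r=1$, the matrix algebra over a polynomial ring in $d$ variables will do, as it is not commutative. Let $r\geq 2$. Then $e=(r-1)(n-1)\leq d$, and if $n=2$ then $r=d+1$ is odd. Extend the scalars of the algebra $A$ of Theorem \ref{lower} to $R[t_1,\dots,t_{d-e}]$, which is a smooth $k$-domain of dimension $d$. Generators of the resulting algebra specialize, at $t_1=\cdots=t_{d-e}=0$, to generators of $A$. Hence more than $r$ of them are needed.
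\end{proof}

\subsection{The upper bound}
Over an infinite field, generators are found in \cite{FRW} by taking linear combinations with general constant coefficients. An arbitrary Noetherian ring has no such supply of constants. Instead we choose the coefficients one at a time, avoiding finitely many primes at each step, in the manner of Forster and of Eisenbud and Evans (\cite{EE}).

For a prime ideal $\p$ of $R$, write $\kappa(\p)$ for the residue field. For a closed set $Z\subseteq\mathbb A^N_R$, write $Z_\p\subseteq\mathbb A^N_{\kappa(\p)}$ for its fibre. The empty set has dimension $-\infty$.

\begin{lem}\label{position}
Let $R$ be a commutative Noetherian ring of finite dimension, and let $Z\subseteq\mathbb A^N_R$ be closed. Assume that
\begin{enumerate}
\item[(i)] $\dim Z_\p+\dim R/\p<N$ for every prime ideal $\p$, and
\item[(ii)] $Z_\m$ does not contain all of $(R/\m)^N$, for every maximal ideal $\m$ of finite index.
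\end{enumerate}
Then there is $a\in R^N$ whose reduction modulo $\m$ lies outside $Z_\m$ for every maximal ideal $\m$.
\end{lem}

\begin{proof}
Let $Z$ be defined by polynomials $f_1,\dots,f_s\in R[t_1,\dots,t_N]$ of degree at most $D$. Call a maximal ideal \emph{small} if its index is at most $D$. There are only finitely many small ideals (a known fact; see \cite{Samuel}). Indeed, a maximal ideal of index $q$ contains the ideal $I_q$ generated by the elements $b^q-b$, $b\in R$. Every prime of the Noetherian ring $R/I_q$ has a finite quotient and is therefore maximal, and so $R/I_q$ has only finitely many primes.

Keeping $D$ fixed, we argue by induction on $N$, assuming (ii) only for the small ideals. If $N=0$, then (i) says that every fibre is empty. Let $N\geq 1$. For each small $\m$, choose a point $b(\m)\in(R/\m)^N$ outside $Z_\m$. It is enough to find $a_N\in R$ which reduces to the last coordinate $b(\m)_N$ modulo every small $\m$, and which is such that
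$$Z'=Z\cap\{t_N=a_N\}\subseteq\mathbb A^{N-1}_R$$
satisfies (i) with $N-1$ in place of $N$. The inductive hypothesis then applies to $Z'$.

Call a prime $\p$ \emph{critical} if $\dim Z_\p+\dim R/\p=N-1$. At the other primes, $Z'$ satisfies the required inequality for every choice of $a_N$. We claim that there are only finitely many critical primes. For $0\leq j\leq N$, the set
$$S_j=\{\p:\dim Z_\p=j\}$$
is constructible (\cite[Tag 05F9]{Stacks}), and so it contains the generic points of the finitely many irreducible components of its closure. A critical prime $\p\in S_j$ contains one of these generic points, say $\mathfrak q$. If $\mathfrak q\neq\p$, then $\dim R/\mathfrak q>\dim R/\p$, and (i) fails at $\mathfrak q$. Hence $\p=\mathfrak q$, which proves the claim.

For a critical prime $\p$, call $c\in\kappa(\p)$ \emph{bad} if the hyperplane $t_N=c$ contains an irreducible component of $Z_\p$ of maximal dimension. There are finitely many bad values. If the image of $a_N$ in $\kappa(\p)$ is not one of them, then $\dim Z'_\p<\dim Z_\p$, as required.

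Consider first a critical maximal ideal $\m$. Then $\dim Z_\m=N-1$, and so $c$ is bad only if the whole hyperplane $t_N=c$ lies in $Z_\m$. In that case $t_N-c$ divides the reduction of every $f_i$. These reductions are not all zero, and so there are at most $D$ bad values. Thus, if $\m$ is not small, some element of $R/\m$ is not bad. If $\m$ is small, then $b(\m)_N$ is not bad. By the Chinese remainder theorem, there is $a_0\in R$ which reduces to $b(\m)_N$ at every small $\m$, and which is not bad at any critical maximal ideal. Let $J$ be the intersection of the small and the critical maximal ideals (with $J=R$ if there are none). Every element of $a_0+J$ has the same two properties.

Now let $\p$ be a critical prime which is not maximal. Then $J\not\subseteq\p$, and so the image of $J$ is a nonzero ideal of the infinite domain $R/\p$. Hence $J\cap\p$ has infinite index in $J$. The elements $b\in J$ for which $a_0+b$ is bad at $\p$ form finitely many cosets of $J\cap\p$. By Neumann's lemma (\cite{Neumann}), no group is a finite union of cosets of subgroups of infinite index. So there is $b\in J$ such that $a_N=a_0+b$ is not bad at any critical prime.
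\end{proof}

From here on, an algebra need not be associative or unital. If it is regarded as unital, then subalgebras are required to contain the unit.

\begin{prop}\label{upper}
Let $R$ be a commutative Noetherian ring of dimension $d$, let $B$ be an $R$-algebra which is finitely generated as a module, and let $r\geq 1$. Assume that
\begin{enumerate}
\item[(a)] for every homomorphism from $R$ to an algebraically closed field $\Omega$, the $r$-tuples which do not generate $B\otimes_R\Omega$ form a set of codimension greater than $d$ in $(B\otimes_R\Omega)^r$, and
\item[(b)] $B/\m B$ is generated by $r$ elements for every maximal ideal $\m$ of finite index.
\end{enumerate}
Then $B$ is generated by $r$ elements.
\end{prop}

\begin{proof}
Let $u_1,\dots,u_s$ generate $B$ as a module. Put $N=rs$, and let $R[t]$ be the polynomial ring in $N$ variables $t_{ij}$. Consider the elements
$$G_i=\sum_{j=1}^s t_{ij}u_j\in B\otimes_RR[t],\qquad i=1,\dots,r.$$
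The quotient of $B\otimes_RR[t]$ by the $R[t]$-subalgebra which they generate is a finitely generated module, and so its support $Z\subseteq\mathbb A^N_R$ is closed. By Nakayama's lemma, a point with values in a field lies outside $Z$ exactly when the corresponding specializations of the $G_i$ generate the fibre of $B$.

Thus, over an algebraic closure $\Omega$ of $\kappa(\p)$, the set $Z_\p$ is the preimage of the set in (a) under a surjective linear map $\Omega^N\to(B\otimes_R\Omega)^r$. Hence $\dim Z_\p<N-d$, which gives condition (i) of Lemma \ref{position}. Condition (ii) follows from (b). Take $a\in R^N$ as in that lemma. The elements $g_i=\sum_ja_{ij}u_j$ generate $B/\m B$ for every maximal ideal $\m$, and by Nakayama's lemma they generate $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Put $r=\lfloor d/(n-1)\rfloor+2$, so that $(r-1)(n-1)>d$. The geometric fibres of the algebra are the matrix algebras $\mathrm M_n(\Omega)$. By Burnside's theorem, an $r$-tuple which does not generate $\mathrm M_n(\Omega)$ leaves invariant a subspace of some dimension $j$, with $1\leq j\leq n-1$. These subspaces form a variety of dimension $j(n-j)$, and preserving a given one imposes $rj(n-j)$ independent linear conditions. The tuples which do not generate therefore have codimension at least
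$$\min_j\,(r-1)j(n-j)=(r-1)(n-1)>d.$$
Over a finite residue field the fibre is a matrix algebra, by Wedderburn's theorem, and it is generated by a diagonal matrix unit together with a cyclic permutation matrix. Proposition \ref{upper} now applies.
\end{proof}

\subsection{Other algebras}
Let $B$ be a complex algebra of finite dimension $m$. A \emph{form} of $B$ over a commutative $\Comp$-algebra $R$ is an $R$-algebra which becomes isomorphic to $B\otimes S$ over some faithfully flat $R$-algebra $S$. Denote by $\gamma_B(d)$ the largest number of generators needed by a form of $B$ over a Noetherian $\Comp$-algebra of dimension $d$. For finitely generated $\Comp$-algebras, an upper estimate of the following kind is in \cite{FRW}. The new point is that the lower estimate has the same slope.

\begin{prop}\label{other}
Let $c$ be the least codimension of a proper subalgebra of $B$. Suppose that $B$ has a grading $B=\bigoplus_{i\in\Int}B_i$, and a graded subalgebra $B'$ of codimension $c$ which contains $B_0$. Then
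$$\lfloor d/c\rfloor+1\leq\gamma_B(d)\leq\lfloor d/c\rfloor+m-c+1,$$
and the lower bound holds already over smooth affine varieties. The hypothesis is satisfied by every complex simple Lie algebra.
\end{prop}

\begin{proof}
\noindent{\em Lower bound.} Put $r=\lfloor d/c\rfloor$. We may assume that $r\geq 1$, since $B$ has a proper subalgebra. Let $w_1,\dots,w_c$ be the degrees of a homogeneous basis of $B/B'$. None of them is zero. Take $X$ and $L$ from Lemma \ref{base}, with $e=rc$ and $N=|w_1\cdots w_c|^r$, and consider the algebras
$$B'_L=\bigoplus_iB'_i\otimes L^{i}\ \subseteq\ B_L=\bigoplus_iB_i\otimes L^{i}.$$
Then $B_L$ is a form of $B$, and $B_L/B'_L\cong L^{w_1}\oplus\cdots\oplus L^{w_c}$. Any $r$ elements of $B_L$ define a section of $(B_L/B'_L)^{\oplus r}$, a bundle whose top Chern class is $\pm Nc_1(L)^e\neq 0$. By (C2), there is a point at which all $r$ elements lie in the fibre of $B'_L$, and so they do not generate $B_L$. Adjoining $d-e$ variables, as before, gives an example of dimension $d$.

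\medskip
\noindent{\em Upper bound.} Put $r=\lfloor d/c\rfloor+m-c+1$. The subalgebras of a given codimension form a closed subset of a Grassmannian, and so $c$ is unchanged when $\Comp$ is replaced by a larger algebraically closed field. For $j\geq c$, the $r$-tuples which lie in some subalgebra of codimension $j$ form a set of codimension at least
$$rj-j(m-j)=j(r-m+j)\geq c(r-m+c)>d.$$
There are no finite residue fields, and so Proposition \ref{upper} applies.

\medskip
\noindent{\em Simple Lie algebras.} Let $B$ be a simple Lie algebra. By Borel's fixed point theorem, some subalgebra $B'$ of codimension $c$ is normalized by a Borel subalgebra $\mathfrak b$. Then $B'+\mathfrak b$ is a subalgebra. If it were all of $B$, then $B'$ would be a proper ideal, hence zero, and $B$ would be solvable. So $B'+\mathfrak b$ is proper, and $\mathfrak b\subseteq B'$ by the minimality of $c$. Thus $B'$ is the sum of a Cartan subalgebra and some of its root spaces, and the grading by the height of the roots has the required property.
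\end{proof}

\begin{rem}\label{last}
In the following two cases left out of Theorem \ref{main}(2), the bound is attained up to an error of at most one.

Let $n\geq 3$ and $d\geq 1$, and let $k$ be any field. The field $k(t)$ is admissible, and an example of dimension $d-1$ over $k(t)$ is the generic fibre of an Azumaya algebra over a smooth affine $k$-variety of dimension $d$. This algebra needs at least $\lfloor(d-1)/(n-1)\rfloor+2$ generators, which is again the exact bound unless $n-1$ divides $d$.

Let $n=2$, and let $d$ be odd. Adjoining a variable to the example of dimension $d-1$ gives an algebra which needs $d+1$ generators, whereas the upper bound is $d+2$. The two terms of \eqref{push} cancel when $r=d+1$, and this is not merely a defect of the proof. Over a smooth complex affine curve, every Azumaya algebra of degree $2$ has the form $\End_R(R\oplus L)$, by Tsen's theorem. It is generated by its off-diagonal part $L\oplus L^{-1}\cong R^2$, and hence by two elements. Do $d+1$ generators suffice in degree $2$ over every complex affine variety of odd dimension $d$?
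\end{rem}

\end{document}
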